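\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[ruled,vlined]{algorithm2e}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}_\omega}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\Ah}{\widehat{A}}
\DeclareMathOperator{\dist}{dist}
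\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\tr}{tr}

\title{Optimal One-Pass Sparse Approximation of the Top Eigenvectors of Huge Matrices?\\ A Few Columns of $MAM^*$ Will Do}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Motivated by sparse PCA for matrices that cannot be stored, we determine how large a linear sketch must be in order to yield a sparse approximation of a leading eigenvector. For a Hermitian $N\times N$ matrix of approximate rank $r$, we show that $\cO(rs\log(N/s)+r^2/\epsilon^2)$ measurements, gathered in one pass, suffice to recover an eigenvector with relative spectral gap $g$ to within a constant multiple of its best $s$-term $\ell_2$-error plus $\cO(\epsilon/g)$. The recovery time is polylogarithmic in $N$. We also prove a lower bound for all linear sketches which matches this size up to a constant factor. By comparison, the $MAM^*$ method of Boahen, Brugiapaglia, Chou, Iwen, and Krahmer uses about $s^2+r^2/\epsilon^4$ measurements, or $s^4+r^4/\epsilon^4$ for sublinear-time recovery, and its error bound is $\sqrt\epsilon\,q^{1-j}$ for the $j^{\rm th}$ eigenvector of a positive semidefinite matrix with top eigenvalues $cq^j$. Our results need neither positivity nor a decay law, and they extend to singular vectors of arbitrary matrices.
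\end{abstract}

\section{Introduction}

Leading eigenvectors are among the most useful summaries of a matrix, and in applications such as sparse Principal Component Analysis (PCA) a few of their entries carry most of the information. One may then hope to approximate them even when $A\in\C^{N\times N}$ can be read only once and a single vector of length $N$ is too large to keep. Boahen, Brugiapaglia, Chou, Iwen, and Krahmer \cite{BBCIK} showed that this is possible. Their $MAM^*$ method compresses both sides of $A$ with a compressive sensing matrix $M$, and then decodes the eigenvectors of the small square matrix $MAM^*$.

In this paper we find the optimal sketch size for this task and attain it with a sublinear-time decoder. We first discuss earlier work, and then describe the method and its guarantees.

\subsection{Literature Review and Motivation}

Two-sided sketches were used for eigenvalue estimation in \cite{AN,SW}. The closest work on eigenvectors is \cite{BBCIK}. It treats Positive SemiDefinite (PSD) matrices whose top eigenvalues decay geometrically and whose remaining spectrum is small in nuclear norm. Its sketch is quadratic in the sparsity $s$ when the decoding time is allowed to be linear in $N$. For sublinear-time decoding the sketch is quartic in $s$, and the error bound contains a data-dependent factor $\beta^A_M$. Controlling this factor, relaxing the decay assumption, and treating non-Hermitian matrices are left open in \cite{BBCIK}, where asymmetric sketches are suggested for the last problem.

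A second line of work recovers a whole matrix that is both sparse and of low rank. Bahmani and Romberg \cite{BR} nest a compressive sensing matrix inside a low-rank sensing map, as we also do. They assume a common row support and decode by convex programming. Liu and Venkataramanan \cite{LV} give a fast decoder for low-rank matrices whose singular vectors are all sparse. Woodruff and Yasuda \cite{WY} compete in Frobenius norm with the best rank-$r$ matrix having $s$-sparse factors. Up to factors polynomial in $\log N$ and $1/\epsilon$, they use $sr$ measurements with exponential time, and $s^2r^2$ (relative error) or $sr^2$ (additive error) with polynomial time. They also prove lower bounds for producing all $r$ factors. In our setting only the requested eigenvector has to be compressible, and its eigenvalue may be arbitrarily small compared with $\|A\|$. Moreover, our lower bound applies to the recovery of a \emph{single} vector.

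Other recent eigenvector algorithms work in different models. These include streams of i.i.d.\ samples processed with $\cO(N)$ memory \cite{KS}, and query access to entries or columns of $A$ \cite{BMR,MW}.

We rely on several known ideas. The three-sketch low-rank approximation in Section~\ref{sec:prelim} is of the type developed in \cite{CW,BWZ,TYUC}, and we analyze it along the lines of \cite{HMT,CNW}. Section~\ref{sec:lift} uses the multiplicative perturbation technique of Eisenstat and Ipsen \cite{EI}; relative perturbation bounds were applied to one-sided sketches by Gilbert, Park, and Wakin \cite{GPW}. The sparse decoder is that of Nakos and Song \cite{NS}. Our lower bounds use the Gaussian channel method of Price and Woodruff \cite{PW}, an indexing argument in the spirit of \cite{CW}, and a testing bound of Li and Woodruff \cite{LW}.

\subsection{The Thin $MAM^*$ Method}

Consider first $A=\bu\bu^*$. Every column of $MAM^*$ is then a multiple of $M\bu$, so one nonzero column is as informative as all of them. For a matrix of approximate rank $r$ one expects $\cO(r)$ columns to be enough. Indeed, if $R$ is a random matrix with $\cO(r)$ rows, then each leading eigenvector $\bu_j$ is close to $Y\by_j$ for some short vector $\by_j$, where
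\[
Y:=AR^*.
\]
We cannot store $Y$, but we can store $\Phi Y$ for a compressive sensing matrix $\Phi$. Two further random matrices $S$ and $T$, whose sizes do not depend on $s$, let us find $\by_j$.

The key point is that $\by_j$ is computed without reference to $\Phi$. Therefore $(\Phi Y)\by_j$ consists of \emph{noiseless} measurements of a vector that is \emph{independent} of $\Phi$. The matrix $\Phi$ does not have to preserve the spectrum of $A$, and its decoder does not have to tolerate measurement noise. This is why no analogue of $\beta_M^A$ arises.

Formally, we stack the four matrices as
\begin{equation}\label{eq:M}
M:=\begin{pmatrix}M_0\\ S\\ \Phi\end{pmatrix},\qquad M_0:=\begin{pmatrix}R\\ T\end{pmatrix},
\end{equation}
where $R$ and $T$ have $\cO(r)$ rows, $S$ has $\cO(r/\epsilon^2)$ rows, and $\Phi$ has $\cO(s\log(N/s))$ rows. We keep only $MAM_0^*$, that is, the first $\cO(r)$ columns of $MAM^*$. Its blocks include $SY$, $TY$, $\Phi Y$, and $SAT^*$. It is computed in one pass by adding $a_{ik}(M\be_i)(M_0\be_k)^*$ whenever an entry, or an additive update, $a_{ik}$ arrives. Algorithm~\ref{alg} describes the recovery step, with $\dagger$ denoting the Moore--Penrose inverse.

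\begin{algorithm}[htbp]
\caption{Approximating $\bu_j$ from $MAM_0^*$}\label{alg}
\DontPrintSemicolon
\KwIn{$SY$, $TY$, $\Phi Y$, $SAT^*$, an index $j$, and a decoder $\mathcal A$ for $\Phi$}
\KwOut{An $s$-sparse vector $\bu_j'$}
\BlankLine
\tcc{Find a small core $W$ with $A\approx YWY^*$}
$W_0\leftarrow (SY)^\dagger (SAT^*)((TY)^\dagger)^*$ and $W\leftarrow (W_0+W_0^*)/2$\;
\BlankLine
\tcc{Diagonalize $H:=(SY)W(SY)^*$ in factored form}
\eIf{$H$ has at least $j$ positive eigenvalues}{
$\widetilde\bu_j\leftarrow$ a unit eigenvector for the $j^{\rm th}$ largest eigenvalue $\tilde\lambda_j$ of $H$\;
$\by_j\leftarrow (SY)^\dagger\widetilde\bu_j$\;}{$\by_j\leftarrow\mathbf 0$\;}
\BlankLine
\tcc{Decode exact measurements of $Y\by_j$}
Return $\bu_j'\leftarrow\mathcal A((\Phi Y)\by_j)$\;
\end{algorithm}

\subsection{Main Results and Contributions}

Let $A$ be Hermitian with eigenvalues $\lambda_1\ge\dots\ge\lambda_N$ and orthonormal eigenvectors $\bu_1,\dots,\bu_N$. We write $A_{\setminus r}$ for $A$ with its $r$ largest singular values set to zero. The spectral, Frobenius, and nuclear norms are $\|\cdot\|$, $\|\cdot\|_F$, and $\|\cdot\|_*$. For $\lambda_j>0$ the \emph{relative gap} is
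\[
g_j:=\min\Big\{1,\ \min_{i\ne j}\frac{|\lambda_i-\lambda_j|}{\lambda_j}\Big\}.
\]
Negative eigenvalues are handled by negating the sketch. With $(\bx)_s$ a best $s$-term approximation of $\bx$, set
\[
\tail_s(\bx):=\|\bx-(\bx)_s\|_2,\qquad \dist(\bx,\by):=\min_{|\zeta|=1}\|\zeta\bx-\by\|_2 .
\]
Then $\dist$ is a pseudometric and $|\tail_s(\bx)-\tail_s(\by)|\le\dist(\bx,\by)$. Runtimes count exact arithmetic operations, with dense spectral decompositions charged their usual cubic cost. All results in this subsection are proven in Section~\ref{sec:proofs}.

\begin{theorem}\label{thm:main}
Let $r\in[N]$, $1\le s\le N/2$, and $\epsilon,p\in(0,1/2]$. There is a random linear sketch, made of $\cO(\log(1/p))$ independent copies of $MAM_0^*$ and having
\[
\cO\Big(\Big(rs\log\frac Ns+\frac{r^2}{\epsilon^2}\Big)\log\frac1p\Big)
\]
entries in total, with the following property. For every Hermitian $A\in\C^{N\times N}$ and every $j\in[r]$ with $\lambda_j,g_j>0$, one can compute from the sketch an $s$-sparse $\bu_j'$ such that
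\begin{equation}\label{eq:main}
\dist(\bu_j,\bu_j')\le 15\tail_s(\bu_j)+\frac{C}{g_j}\Big(\epsilon+\frac{\|A_{\setminus r}\|_F}{\sqrt r\,\lambda_j}\Big)
\end{equation}
with probability at least $1-p$. Here $C$ is an absolute constant. Any $\ell$ such estimates can be computed in time
$\cO\big(\big(r^3/\epsilon^2+\ell s\,(r+\log(N/p))\log N\big)\log(1/p)\big)$.
\end{theorem}

The algorithm needs no knowledge of the spectrum. If $\log(N/s)$ is replaced by $\log N$, then the size bound can also cover the storage of all the random matrices (Remark~\ref{rem:memory}). For comparison with \cite{BBCIK} we record the case of geometric decay.

\begin{corollary}\label{cor:geo}
Let $q\in(0,1)$, $\ell\le r<N$, and $s\le N/4$. Suppose that $A$ is Hermitian with $\lambda_\ell>0$, and that
\begin{enumerate}
\item $\lambda_{j+1}\le q\lambda_j$ for all $j\in[\ell]$, and
\item $\|A_{\setminus r}\|_F\le\epsilon\sqrt r\,\lambda_\ell$.
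\end{enumerate}
Apply Theorem~\ref{thm:main} with sparsity $2s$ and failure probability $p/\ell$. Then, with probability at least $1-p$,
\[
\dist(\bu_j,\bu_j')\le\frac{7.5}{\sqrt s}\|\bu_j-(\bu_j)_s\|_1+\frac{2C\epsilon}{1-q}\qquad\forall j\in[\ell].
\]
\end{corollary}

The main theorems of \cite{BBCIK} assume more, namely that $A$ is PSD, that $\lambda_j=cq^j$ with $q<1/3$, and that $\|A_{\setminus r}\|_*\le\epsilon\lambda_\ell$.\footnote{Their proof for $j=\ell$ also uses $\lambda_{\ell+1}\le q\lambda_\ell$. Some such gap is needed for $\bu_\ell$ to be determined by $A$.} Under those assumptions the results compare as follows, with constants and logarithmic factors omitted.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c|c}
 & Sketch entries & Recovery time & Additive error\\\hline
\cite[Theorem 1.1]{BBCIK} & $s^2+r^2/\epsilon^4$ & $s^3+r^3/\epsilon^6+\ell N$ & $\sqrt\epsilon\,q^{1-j}$\\
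\cite{BBCIK}, sublinear-time variant & $s^4+r^4/\epsilon^4$ & $s^6+r^6/\epsilon^6$ & $\beta_M^A\sqrt\epsilon\,q^{1-j}$\\
Corollary~\ref{cor:geo} & $rs+r^2/\epsilon^2$ & $\ell rs+r^3/\epsilon^2$ & $\epsilon$
\end{tabular}
\end{center}

The Hermitian assumption can be removed as well.

\begin{corollary}\label{cor:svd}
Let $A\in\C^{N\times N}$ be arbitrary, and let $\lambda_j$ and $\bu_j$ denote its singular values and left singular vectors. Then \eqref{eq:main} is achieved by a real-linear sketch with the size, runtime, and success probability stated in Theorem~\ref{thm:main}.
\end{corollary}

The right singular vectors may be dense here. We next show that the size in Theorem~\ref{thm:main} cannot be reduced, even with unstructured measurements and unlimited decoding time.

\begin{definition}
A \emph{linear sketch of size $n$} consists of a random seed $\omega$, a linear map $\cL$ from real symmetric $N\times N$ matrices to $\R^n$, and a measurable decoder $(\omega,\cL(A),j)\mapsto\bu_j'\in\C^N$. Given $K,s,\epsilon$, it is \emph{accurate on $(A,j)$} if
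\[
\dist(\bu_j,\bu_j')\le K\big(\tail_s(\bu_j)+\epsilon/g_j\big)
\]
holds with probability at least $9/10$.
\end{definition}

\begin{theorem}\label{thm:lower}
For every $K\ge1$ there are $c,\epsilon_0>0$ such that the following holds. Let $r\ge4$, $2\le s\le N/2$, $0<\epsilon\le\epsilon_0$, and $N\ge\max\{r^2,r/\epsilon^2\}$. Consider a linear sketch of size $n$.
\begin{enumerate}
\item[(i)] If it is accurate on $(A,j)$ whenever $\operatorname{rank}A\le r$, $j\in\{1,2\}$, and $\lambda_j,g_j>0$, then
\[
n\ge c\Big(rs\log\frac Ns+\frac{r^2}{\epsilon^2}\Big).
\]
\item[(ii)] If it is accurate on $(A,1)$ whenever $\operatorname{rank}A\le r$, $\lambda_1>0$, and $g_1\ge3/4$, then $n\ge crs\log(N/s)$. If moreover $s\ge r$, then also $n\ge cr^2/\epsilon^2$.
\item[(iii)] If it is accurate on $(A,1)$ whenever $A\neq0$ is PSD, $\|A_{\setminus r}\|_*\le\epsilon\lambda_1$, and $g_1\ge3/4$, then the bounds in (ii) hold with $c$ replaced by $c/\log N$.
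\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} with $p=1/10$ meets all three hypotheses with an absolute constant $K$. By (i), its size is optimal up to a constant factor. By (ii), for $s\ge r$ it is optimal even for one well-separated top eigenvector. By (iii), positivity can then save at most a factor of order $\log N$.

\subsubsection{The General Proof Framework}

Theorem~\ref{thm:main} is proven in three steps. Section~\ref{sec:prelim} shows that $YWY^*$, which is never formed, approximates $A$ in spectral norm. Section~\ref{sec:lift} deduces that $Y\by_j$ is close to $\bu_j$. Each index is treated separately there, so errors do not accumulate with $j$. Section~\ref{sec:cs} supplies the decoder. Section~\ref{sec:lower} develops the main tool for Theorem~\ref{thm:lower}: any sketch which recovers top eigenvectors can be made to reveal each column of a hidden matrix. Section~\ref{sec:proofs} assembles the proofs.

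\section{Low-Rank Approximation Preliminaries}\label{sec:prelim}

A matrix $S$ is an \emph{$\epsilon$-JL map} of a subspace $V$ if $\big|\|S\bx\|_2^2-\|\bx\|_2^2\big|\le\epsilon\|\bx\|_2^2$ for all $\bx\in V$. We use JL maps that have short descriptions.

\begin{definition}
An $m\times N$ \emph{sign matrix} has entries which are uniform on $\{\pm m^{-1/2}\}$ and $4\lceil\log_2(4m)\rceil$-wise independent.
\end{definition}

The usual construction by a random polynomial over a binary field generates such a matrix from $\cO(\log m)$ words. For a positive integer $d$ define the norm
\[
\|B\|_{(d)}:=\big(\|B\|^2+\|B\|_F^2/d\big)^{1/2}.
\]
It satisfies $\|B^*\|_{(d)}=\|B\|_{(d)}$ and $\|XBZ\|_{(d)}\le\|X\|\,\|B\|_{(d)}\|Z\|$. The next lemma is a form of the stable rank bound of \cite{CNW}.

\begin{lemma}\label{lem:sign}
There is an absolute constant $C_1\ge1$ such that, for every $m\times N$ sign matrix $S$, every $d\in[m]$, and every fixed complex matrix $B$ with $N$ rows,
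\[
\E\|B^*(S^*S-I)B\|\le C_1\sqrt{d/m}\,\|B\|_{(d)}^2
\qquad\text{and}\qquad
\E\|SB\|_{(d)}^2\le2C_1\|B\|_{(d)}^2 .
\]
\end{lemma}

\begin{proof}
First let $Q$ be real with at most $4d$ orthonormal columns, and put $Z=Q^*(S^*S-I)Q$. If the entries of $S$ are fully independent, then \cite[Theorem 4.6.1]{V} gives $\|Z\|=\cO(\max\{\delta,\delta^2\})$, where $\delta=(\sqrt{4d}+x)/\sqrt m$, with probability at least $1-2e^{-x^2}$ for each $x\ge0$. Let $h=2\lceil\log_2(4d)\rceil\le4d$. Integrating this tail bound gives $(\E\|Z\|^h)^{1/h}=\cO(\sqrt{d/m})$. Now $\|Z\|^h\le\tr Z^h\le4d\|Z\|^h$, and $\tr Z^h$ is a polynomial of degree $2h$ in the entries of $S$. Its mean is therefore the same for every sign matrix. Since $(4d)^{1/h}\le\sqrt2$, every sign matrix satisfies
\begin{equation}\label{eq:ose}
\E\|Z\|^2\le C_1^2\,d/m
\end{equation}
for an absolute constant $C_1\geq 1$.

Next, split the left singular vectors of $B$, in order of decreasing singular value, into blocks $U_1,U_2,\dots$ of $d$ vectors each (the last may be shorter). Let $w_a$ be the largest singular value in block $a$. For $a\ge2$, $w_a^2$ is at most the mean squared singular value in block $a-1$. Hence $\sum_aw_a^2\le\|B\|_{(d)}^2$. Also,
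\[
\|B^*(S^*S-I)B\|^2\le\sum_{a,b}w_a^2w_b^2\,\|U_a^*(S^*S-I)U_b\|^2 .
\]
The real and imaginary parts of the columns of $U_a$ and $U_b$ span a real space of dimension at most $4d$. Thus \eqref{eq:ose} bounds the mean of each squared norm on the right, and the first claim follows. The second follows from the first and $\E\|SB\|_F^2=\|B\|_F^2$.
\end{proof}

Set $C_2:=\lceil200C_1\rceil^2$ and $D:=\sqrt{200C_1}$. By Markov's inequality, each of the following holds with probability at least $0.99$ for a sign matrix $S$ with $m$ rows:
\begin{enumerate}
\item[(a)] $S$ is an $\epsilon$-JL map of a fixed subspace of dimension at most $d$, if $m\ge C_2d/\epsilon^2$;
\item[(b)] $\|SB\|_{(r)}\le D\|B\|_{(r)}$ for a fixed $B$, if $m\ge r$.
\end{enumerate}
From now on $R$, $T$, and $S$ in \eqref{eq:M} are independent sign matrices with $k:=8C_2r$, $4C_2k$, and $\lceil C_2k/\epsilon^2\rceil$ rows, respectively.

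\begin{theorem}\label{thm:core}
Let $A$ be Hermitian, let $\epsilon\le1/2$, and define $W$ as in Algorithm~\ref{alg}. With probability at least $0.9$, $S$ is an $\epsilon$-JL map of $\range(Y)$ and
\[
\|A-YWY^*\|\le C_3\|A_{\setminus r}\|_F/\sqrt r ,
\]
where $C_3$ is an absolute constant.
\end{theorem}

\begin{proof}
Put $\mu=\|A_{\setminus r}\|_F/\sqrt r$. Let the columns of $U$ be orthonormal eigenvectors for the $\min\{2r,N\}$ eigenvalues of largest modulus, and let $B=A-AUU^*$. Both $r\|B\|^2$ and $\|B\|_F^2$ are at most $\|A_{\setminus r}\|_F^2$, so $\|B\|_{(r)}\le\sqrt2\mu$. Let $Q$ be an orthonormal basis of $\range(Y)$, and put $P=QQ^*$ and $E=A-PAP$. These depend only on $R$. Apply (a) and (b) to $R$, then to $T$ given $R$, and then to $S$ given $R$ and $T$. With probability at least $0.94$ all of the following hold:
\begin{enumerate}
\item $R$ is a $\frac12$-JL map of $\range(U)$, and $\|RB\|_{(r)}\le D\|B\|_{(r)}$;
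\item $T$ is a $\frac12$-JL map of $\range(Y)$, and $\|TE\|_{(r)}\le D\|E\|_{(r)}$;
\item $S$ is an $\epsilon$-JL map of $\range(Y)$, and $\|SET^*\|_{(r)}\le D\|ET^*\|_{(r)}$.
\end{enumerate}

The matrix $Z=(U^*R^*)^\dagger$ satisfies $U^*R^*Z=I$ and $\|Z\|\le\sqrt2$. Hence $A-YZU^*=B-BR^*ZU^*$. Multiplying by $I-P$, which annihilates $Y$, gives $\|(I-P)A\|_{(r)}\le(1+\sqrt2D)\sqrt2\mu$. Since $E=(I-P)A+PA(I-P)$, we obtain
\begin{equation}\label{eq:E}
\|E\|_{(r)}\le2\sqrt2(1+\sqrt2D)\mu .
\end{equation}

Write $Y=Q(Q^*Y)$. The factor $Q^*Y$ has full row rank and $SQ$ has full column rank, so $L_S:=Y(SY)^\dagger=Q(SQ)^\dagger$. Thus $\|L_S\|\le\sqrt2$ and $L_SSP=P$ (trivially so if $Y=0$). The same holds for $L_T:=Y(TY)^\dagger$ with $T$ in place of $S$. Therefore
\[
YW_0Y^*=L_SS(PAP+E)T^*L_T^*=PAP+L_S(SET^*)L_T^* ,
\]
and $\|A-YW_0Y^*\|\le(1+2D^2)\|E\|_{(r)}$. Taking Hermitian parts does not increase the norm, so \eqref{eq:E} completes the proof.
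\end{proof}

\section{Lifting the Eigenvectors of the Sketch. How Close Do They Land?}\label{sec:lift}

The matrix $H$ in Algorithm~\ref{alg} equals $S\Ah S^*$, where $\Ah:=YWY^*$. It arises from $A$ by an additive perturbation followed by a multiplicative one. Treating the second as additive would cost a factor of $\|A\|/\lambda_j$. The following deterministic result keeps the two apart.

\begin{theorem}\label{thm:lift}
Suppose that $\|A-\Ah\|\le\rho$ and that $S$ is an $\epsilon$-JL map of $\range(Y)$, where $\epsilon\le1/2$. Then for every $j$ with $\lambda_j,g_j>0$, the vector $\by_j$ of Algorithm~\ref{alg} satisfies
\[
\dist(\bu_j,Y\by_j)\le\frac7{g_j}\Big(\epsilon+\frac{2\rho}{\lambda_j}\Big).
\]
\end{theorem}

\begin{proof}
Put $\bv=Y\by_j$ and $\xi=\epsilon+2\rho/\lambda_j$. If $H$ has fewer than $j$ positive eigenvalues then $\bv=\mathbf0$. Otherwise $\widetilde\bu_j\in\range(SY)$, so that $S\bv=\widetilde\bu_j$ and
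\begin{equation}\label{eq:norm}
\big|\|\bv\|_2-1\big|\le\epsilon .
\end{equation}
In both cases $\dist(\bu_j,\bv)\le5/2$. We may therefore assume that $\xi\le g_j/2$.

We first locate the eigenvalue. By Weyl's inequality, the $j^{\rm th}$ largest eigenvalue $\hat\lambda_j$ of $\Ah$ is within $\rho\le\lambda_j/4$ of $\lambda_j$, and so is positive. Let $Q$ be an orthonormal basis of $\range(Y)$, and put $B=Q^*\Ah Q$ and $G=(SQ)^*SQ$. Then $\|G-I\|\le\epsilon$. The nonzero eigenvalues of $\Ah$ are those of $B$, and the nonzero eigenvalues of $H$ are those of $G^{1/2}BG^{1/2}$. By Ostrowski's theorem \cite[Theorem 4.5.9]{HJ}, the $j^{\rm th}$ largest eigenvalue of $G^{1/2}BG^{1/2}$ is that of $B$ times a factor in $[1-\epsilon,1+\epsilon]$. Hence $H$ has at least $j$ positive eigenvalues, and
\[
|\tilde\lambda_j-\lambda_j|\le\epsilon\lambda_j+(1+\epsilon)\rho\le\xi\lambda_j\le g_j\lambda_j/2 .
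\]
For $i\ne j$ this gives $|\lambda_i-\tilde\lambda_j|\ge|\lambda_i-\lambda_j|/2$. Since $|\lambda_i|\le|\lambda_i-\lambda_j|+\lambda_j$, it follows that
\begin{equation}\label{eq:res}
\frac1{|\lambda_i-\tilde\lambda_j|}\le\frac2{g_j\lambda_j}
\qquad\text{and}\qquad
\frac{|\lambda_i|}{|\lambda_i-\tilde\lambda_j|}\le2+\frac2{g_j}\le\frac4{g_j}.
\end{equation}

The eigenvector equation for $H$ reads $S(\Ah S^*S\bv-\tilde\lambda_j\bv)=\mathbf0$. The vector in parentheses lies in $\range(Y)$, on which $S$ is injective, so it vanishes. Put $\bw=Q(G-I)Q^*\bv$. Then $\|\bw\|_2\le\epsilon\|\bv\|_2$, and $\Ah=\Ah QQ^*$ gives $\Ah(\bv+\bw)=\tilde\lambda_j\bv$. Equivalently,
\[
(A-\tilde\lambda_jI)\bv=-A\bw+\bz,\qquad\text{where }\bz:=(A-\Ah)(\bv+\bw)\text{ has }\|\bz\|_2\le\tfrac32\rho\|\bv\|_2 .
\]
Thus $\bu_i^*\bv=(-\lambda_i\bu_i^*\bw+\bu_i^*\bz)/(\lambda_i-\tilde\lambda_j)$ for $i\ne j$. By \eqref{eq:res},
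\[
\Big(\sum_{i\ne j}|\bu_i^*\bv|^2\Big)^{1/2}\le\frac4{g_j}\|\bw\|_2+\frac2{g_j\lambda_j}\|\bz\|_2\le\frac{4\xi}{g_j}\|\bv\|_2 .
\]
Every unit vector $\bx$ has $\dist(\bu_j,\bx)^2=2-2|\bu_j^*\bx|\le2\sum_{i\ne j}|\bu_i^*\bx|^2$. Taking $\bx=\bv/\|\bv\|_2$ and using \eqref{eq:norm}, we conclude that $\dist(\bu_j,\bv)\le4\sqrt2\,\xi/g_j+\epsilon\le7\xi/g_j$.
\end{proof}

\section{A Sublinear-Time Compressive Sensing Algorithm for the Lifted Vectors}\label{sec:cs}

Because $Y\by_j$ is independent of $\Phi$, it suffices to have a decoder that succeeds on each fixed vector. We use the main theorem of \cite{NS} with a constant accuracy parameter.

\begin{theorem}[Nakos and Song]\label{thm:NS}
For $s\le N/2$ there is a random real matrix $\Phi$ with $N$ columns and $\cO(s\log(N/s))$ rows, and an $\cO(s\log^2(N/s))$-time decoder, with the following property. For each fixed $\bx\in\R^N$ the decoder maps $\Phi\bx$ to an $\cO(s)$-sparse $\bx'$ such that $\|\bx-\bx'\|_2\le2\tail_s(\bx)$ with probability at least $9/10$.
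\end{theorem}

For complex input, let $\mathcal A$ decode the real and imaginary parts separately, and then keep the $s$ largest entries of the result.

\begin{lemma}\label{lem:cs}
Each fixed $\bx\in\C^N$ satisfies $\|\bx-\mathcal A(\Phi\bx)\|_2\le5\tail_s(\bx)$ with probability at least $0.8$.
\end{lemma}

\begin{proof}
We have $\tail_s(\operatorname{Re}\bx)^2+\tail_s(\operatorname{Im}\bx)^2\le\tail_s(\bx)^2$. If both calls succeed, the untruncated estimate $\bx'$ therefore has $\|\bx-\bx'\|_2\le2\tail_s(\bx)$. Moreover, $\|\bx'-(\bx')_s\|_2\le\|\bx'-(\bx)_s\|_2\le3\tail_s(\bx)$. Adding the two bounds proves the claim.
\end{proof}

We raise the success probability with the standard median rule for metric spaces (see, e.g., \cite{HS}).

\begin{lemma}\label{lem:median}
Let $L$ be odd, and suppose that more than half of $\bx_1,\dots,\bx_L$ satisfy $\dist(\bu,\bx_i)\le\Delta$. If $i_*$ minimizes $\operatorname{median}_{l\in[L]}\dist(\bx_i,\bx_l)$ over $i\in[L]$, then $\dist(\bu,\bx_{i_*})\le3\Delta$.
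\end{lemma}

\begin{proof}
Any $\bx_i$ within $\Delta$ of $\bu$ has median at most $2\Delta$. Hence more than half of the $\bx_l$ lie within $2\Delta$ of $\bx_{i_*}$. At least one of them also lies within $\Delta$ of $\bu$.
\end{proof}

\begin{remark}[Storing the random matrices]\label{rem:memory}
The matrices $R,S,T$ take $\cO(\log(r/\epsilon))$ words, but Theorem~\ref{thm:NS} does not account for the storage of $\Phi$. To do so, one may instead use ExpanderSketch \cite{LNNT} to locate large entries and CountSketch \cite{CCF} to estimate them. This linear sketch has $\cO(s\log N)$ rows and needs $\cO(s\log N)$ words in all. In time $s\operatorname{polylog}N$ it returns an $\cO(s)$-sparse $\bx'$ with $\|\bx-\bx'\|_\infty\le\tail_s(\bx)/\sqrt s$, with probability $1-1/\operatorname{poly}(N)$. Summing over the supports of $\bx'$ and $(\bx)_s$ gives $\|\bx-\bx'\|_2=\cO(\tail_s(\bx))$. With this choice \eqref{eq:main} holds with different absolute constants, recovery remains polylogarithmic in $N$, and the whole pass uses $\cO((rs\log N+r^2/\epsilon^2)\log(1/p))$ words.
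\end{remark}

\section{How Much Must an Accurate Sketch Remember?}\label{sec:lower}

One $s$-sparse vector carries only about $s\log(N/s)$ bits at constant precision, so the factor $r$ in Theorem~\ref{thm:lower} cannot come from counting outputs. It comes from linearity: given $\cL(B)$, one can form $\cL(B+\be_i\be_i^*)$ for every $i$. The next lemma shows that the top eigenvector of this matrix displays the off-diagonal part of the $i^{\rm th}$ column of $B$, which we denote by
\[
\bc_i(B):=B\be_i-B_{ii}\be_i .
\]

\begin{lemma}\label{lem:spike}
Let $B$ be real symmetric with $B_{ii}\ge0$ and $\|B\|\le\beta\le1/4$. Then $A=B+\be_i\be_i^*$ has $\lambda_1\ge1$ and $g_1\ge3/4$. For a suitable choice of sign, its top eigenvector satisfies
\[
\|\bu_1-\be_i-\bc_i(B)\|_2\le3\beta\|\bc_i(B)\|_2 .
\]
\end{lemma}

\begin{proof}
We have $1\le A_{ii}\le\lambda_1\le1+\beta$ and $\lambda_2\le\beta$, so $g_1\ge3/4$. The $i^{\rm th}$ entry of $\bu_1$ is nonzero, as otherwise $B\bu_1=\lambda_1\bu_1$. Hence $\bu_1$ is the normalization of $\be_i+\bw$ for some $\bw\perp\be_i$. Write $\bc=\bc_i(B)$ and $\Pi=I-\be_i\be_i^*$. Applying $\Pi$ to the eigenvector equation gives $\bw=(\lambda_1I-\Pi B\Pi)^{-1}\bc$. The spectrum of $\lambda_1I-\Pi B\Pi$ lies in $[1-\beta,1+2\beta]$, so $\|\bw-\bc\|_2\le2\beta\|\bc\|_2$ and $\|\bw\|_2\le\frac43\|\bc\|_2$. Finally, since $\|\bc\|_2\le\beta$,
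\[
\|\bu_1-\be_i-\bw\|_2=\sqrt{1+\|\bw\|_2^2}-1\le\tfrac12\|\bw\|_2^2\le\beta\|\bc\|_2 .\qedhere
\]
\end{proof}

We now hide independent sparse vectors in the columns of $B$. Set
\begin{equation}\label{eq:par}
\beta:=\frac1{1000K},\qquad\tau:=200K\epsilon ,
\end{equation}
and assume that $\tau\le1$. Let $a,b,t$ be positive integers with $a+b\le N$ and $t\le\min\{a,s-1\}$. Let $\mathcal X\subset\R^a$ consist of the vectors with exactly $t$ nonzero entries, each equal to $\pm t^{-1/2}$. Let $X\in\R^{a\times b}$ have independent columns $\bx_1,\dots,\bx_b$, uniform on $\mathcal X$. They satisfy $\E\bx_i=\mathbf0$ and $\E\bx_i\bx_i^*=I/a$. For $\bx\in\R^a$, let $\bar\bx\in\R^N$ carry $\bx$ in coordinates $b+1,\dots,b+a$ and vanish elsewhere. Below, $I(\cdot\,;\cdot)$ is mutual information and logarithms are natural.

\begin{lemma}\label{lem:info}
Let $B$ be a random real symmetric matrix such that $(X,B)$ is independent of $\omega$. Suppose that for each $i\in[b]$, with probability at least $0.9$,
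\begin{equation}\label{eq:good}
B_{ii}\ge0,\qquad\|B\|\le\beta,\qquad\|\bc_i(B)-\tau\bar\bx_i\|_2\le10\beta\tau ,
\end{equation}
and the sketch is accurate on $(B+\be_i\be_i^*,1)$. Then
\[
I(X;\cL(B)\mid\omega)\ge\frac{bt}{25}\log\frac{2a}t .
\]
\end{lemma}

\begin{proof}
Fix $i\in[b]$, and let $\bu'$ be the decoder's output on $\cL(B)+\cL(\be_i\be_i^*)$ with $j=1$. Under \eqref{eq:good} we have $\|\bc_i(B)\|_2\le2\tau$, so Lemma~\ref{lem:spike} puts $\bu_1$ within $16\beta\tau$ of the $s$-sparse vector $\be_i+\tau\bar\bx_i$. With probability at least $0.8$, therefore,
\begin{equation}\label{eq:close}
\dist(\bu',\be_i+\tau\bar\bx_i)\le16(K+1)\beta\tau+\tfrac43K\epsilon\le\tau/20 .
\end{equation}

Suppose that $\bx,\bx'\in\mathcal X$ both satisfy \eqref{eq:close}, in place of $\bx_i$, for the same $\bu'$. Then some $\zeta$ of modulus one has $|\zeta-1|\le\tau/10$ and $\|\zeta\bx-\bx'\|_2\le1/10$. Hence $\|\bx-\bx'\|_2\le1/5$. In particular $\bx'\ne-\bx$, and the two vectors differ in at most $t/25$ coordinates. Put $z=2a/t\ge2$. For a given $\bx$, the number of such $\bx'$ is at most
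\[
\sum_{0\le l\le t/25}\binom al2^l\le(25ez)^{t/25}\le z^{8t/25},
\]
whereas $|\mathcal X|=2^t\binom at\ge z^t$. If $\bx_i$ and $\bu'$ were independent, \eqref{eq:close} would thus have probability at most $\pi_0:=\min\{1/2,z^{-2t/3}\}$.

Apply the data processing inequality for relative entropy to the event \eqref{eq:close}. The binary entropy is at most $0.501$ on $[0.8,1]$, so
\[
I(\bx_i;\bu')\ge0.8\log(1/\pi_0)-0.501\ge0.07\log(1/\pi_0)\ge\tfrac t{25}\log z .
\]
The vector $\bu'$ is a function of $(\cL(B),\omega)$, and $\bx_1,\dots,\bx_b,\omega$ are independent. Consequently
\[
I(X;\cL(B)\mid\omega)=I(X;\cL(B),\omega)\ge\sum_{i=1}^bI(\bx_i;\cL(B),\omega)\ge\tfrac{bt}{25}\log z .\qedhere
\]
\end{proof}

We need two more known facts. The first is the Gaussian channel bound \cite[Chapter~9]{CT}: if $\bw\in\R^n$ is a function of $X$ with $\E w_l^2\le P$ for all $l$, and $\bz$ is an independent standard normal vector, then
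\begin{equation}\label{eq:cap}
I(X;\bw+\nu\bz)\le\tfrac n2\log(1+P/\nu^2).
\end{equation}
The second is the rank-one case of the main theorem of \cite{LW}.

\begin{theorem}[Li and Woodruff]\label{thm:LW}
There is an absolute constant $c_1>0$ with the following property. Let $G\in\R^{a\times d}$, $\bx\in\R^a$, and $\by\in\R^d$ have independent standard normal entries. If $n\le c_1/\gamma^4$, then the images of $G$ and $G+\gamma\bx\by^*$ under any fixed linear map into $\R^n$ have total variation distance at most $1/10$.
\end{theorem}

\section{Proofs of Main Results}\label{sec:proofs}

We write $\mathcal D(Z):=\left(\begin{smallmatrix}0&Z\\Z^*&0\end{smallmatrix}\right)$. The nonzero eigenvalues of $\mathcal D(Z)$ are the nonzero singular values of $Z$ and their negatives.

\subsection{Proof of Theorem~\ref{thm:main}}

Draw $R,S,T$ as in Section~\ref{sec:prelim} and, independently, $\Phi$ as in Theorem~\ref{thm:NS}. Then $MAM_0^*$ has $\cO(s\log(N/s)+r/\epsilon^2)$ rows and $\cO(r)$ columns. By Theorems~\ref{thm:core} and~\ref{thm:lift}, with probability at least $0.9$ the vector $\bv=Y\by_j$ satisfies
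\[
\dist(\bu_j,\bv)\le\delta:=\frac7{g_j}\Big(\epsilon+\frac{2C_3\|A_{\setminus r}\|_F}{\sqrt r\,\lambda_j}\Big).
\]
This vector is determined by $A,R,S,T$, and $(\Phi Y)\by_j=\Phi\bv$. We may thus condition on $R,S,T$ and apply Lemma~\ref{lem:cs}. With probability at least $0.7$, the output of Algorithm~\ref{alg} satisfies
\[
\dist(\bu_j,\bu_j')\le\delta+5\tail_s(\bv)\le5\tail_s(\bu_j)+6\delta .
\]
Take $L$ independent copies, where $L$ is the least odd integer above $13\log(1/p)$. By Hoeffding's inequality, more than half of them satisfy this bound with probability at least $1-e^{-0.08L}\ge1-p$. Lemma~\ref{lem:median} then selects an estimate with error at most $15\tail_s(\bu_j)+18\delta$, which is \eqref{eq:main}.

It remains to count operations. For each copy, a compact singular value decomposition $SY=U\Sigma V^*$ and the matrix $W$ cost $\cO(r^3/\epsilon^2)$. Since $H=U(\Sigma V^*WV\Sigma)U^*$, it suffices to diagonalize the middle factor, at cost $\cO(r^3)$. If $\bz_j$ is its $j^{\rm th}$ eigenvector, then $\by_j=V\Sigma^{-1}\bz_j$. For each requested $j$, forming $(\Phi Y)\by_j$ costs $\cO(rs\log N)$ and decoding costs $\cO(s\log^2N)$. Finally, the selection step needs the pairwise inner products of $L$ vectors that are $s$-sparse, at cost $\cO(sL^2)$ for each $j$. Summing gives the stated runtime.\qed

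\subsection{Proofs of Corollaries~\ref{cor:geo} and~\ref{cor:svd}}

In Corollary~\ref{cor:geo}, the two assumptions give $g_j\ge1-q$ and $\|A_{\setminus r}\|_F/(\sqrt r\lambda_j)\le\epsilon$ for all $j\in[\ell]$. Apply the inequality $\tail_s(\bx)\le\|\bx\|_1/(2\sqrt s)$ \cite[Theorem 2.5]{FR} to $\bx=\bu_j-(\bu_j)_s$ in order to bound $\tail_{2s}(\bu_j)$. A union bound over $j$ finishes the proof.

For Corollary~\ref{cor:svd}, sketch $\mathcal D(A)$ with rank parameter $2r$, using $\sqrt2\,(\Phi\ \ 0)$ in place of $\Phi$. The $j^{\rm th}$ eigenvalue of $\mathcal D(A)$ is $\lambda_j$. Its relative gap is $g_j$, because the additional eigenvalues are nonpositive. The first half of its eigenvector is $\bu_j/\sqrt2$, and $\|\mathcal D(A)_{\setminus2r}\|_F/\sqrt{2r}=\|A_{\setminus r}\|_F/\sqrt r$. With probability at least $0.9$, the vector $\bv=\sqrt2\,(I\ \ 0)Y\by_j$ therefore has $\dist(\bu_j,\bv)\le\sqrt2\delta$. The decoder receives $\Phi\bv$, and the rest of the previous proof applies with $\sqrt2\delta$ in place of $\delta$. We choose $C$ large enough to cover this case too.\qed

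\subsection{Proof of Theorem~\ref{thm:lower}}

Implied constants in this proof may depend on $K$, and matrices are padded with zeros to size $N\times N$. We prove (ii) and (iii) first.

\paragraph{Two shapes for the hidden matrix.}
Use \eqref{eq:par}, and put $d=\lfloor(r-2)/2\rfloor\ge r/5$ and $\Gamma=\beta^2/(100\tau)$. Thus $\Gamma=\Theta(1/\epsilon)$ and $\Gamma\le1/\epsilon$. Let $G\in\R^{a\times b}$ have i.i.d.\ $\mathcal N(0,1/a)$ entries, independent of $X$. By \cite[Theorem 4.4.5]{V} there is an absolute $C_4\ge2$ such that $\E\|X\|,\E\|G\|\le C_4\sqrt{b/a}$ whenever $t=a\le b$. Take $\epsilon_0$ so small that $\Gamma\ge C_4$. In particular $\tau\le\beta^2$. We use two choices of $(a,b,t)$.
\begin{enumerate}
\item \emph{Tall:} $b=d$, $a=N-d$, and $t=s-1$. Here $a\ge\max\{b^2,N/2\}$. Hence $\E\|G\|\le1+\sqrt{b/a}\le2$ and
\[
\E\|X\|^2\le1+\big(\E\|X^*X-I\|_F^2\big)^{1/2}\le1+b/\sqrt a\le2 .
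\]
Also $bt\log(2a/t)=\Omega(rs\log(N/s))$.
\item \emph{Wide,} used only when $s\ge r$: $a=t=d$ and $b=\lfloor d\,\Gamma^2/C_4^2\rfloor\ge d$. Here $a+b\le r/\epsilon^2\le N$ and $bt\log(2a/t)=\Omega(r^2/\epsilon^2)$.
\end{enumerate}
In both cases $\min\{a,b\}=d$ and $\E\|X\|,\E\|G\|\le\Gamma$.

\paragraph{Proof of (ii).}
Let $Z=X+\beta G$ and $B=\tau\mathcal D(Z^*)$. For $i\in[b]$ we have $B_{ii}=0$ and $\|\bc_i(B)-\tau\bar\bx_i\|_2=\beta\tau\|G\be_i\|_2$. Moreover $\E\|B\|\le2\tau\Gamma\le\beta/50$ and $\E\|G\be_i\|_2^2=1$. By Markov's inequality, \eqref{eq:good} holds with probability at least $0.97$. When it does, $B+\be_i\be_i^*$ has rank at most $2d+1\le r$ and $g_1\ge3/4$, so the sketch is accurate on it. Thus Lemma~\ref{lem:info} applies.

For fixed $\omega$, knowing $\cL(B)$ is equivalent to knowing at most $n$ orthonormal linear functionals of $Z$. Their values on $X$ have second moment $1/a$. Their values on $\beta G$ are i.i.d.\ $\mathcal N(0,\beta^2/a)$. Lemma~\ref{lem:info} and \eqref{eq:cap} now give
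\[
\frac{bt}{25}\log\frac{2a}t\le I(X;\cL(B)\mid\omega)\le\frac n2\log(1+\beta^{-2}).
\]
The tall and wide shapes yield the two claimed bounds.

\paragraph{Proof of (iii).}
Let $\alpha=\sqrt{\beta/2}$, and put
\[
F=\begin{pmatrix}\alpha I_b\\(\tau/\alpha)X\end{pmatrix}\ \text{ in the tall case},\qquad
F=\begin{pmatrix}(\tau/\alpha)X^*\\\alpha I_a\end{pmatrix}\ \text{ in the wide case}.
\]
Then $FF^*$ has rank $d$ and lower left block $\tau X$. Let $\Xi$ be an independent symmetric $N\times N$ matrix with i.i.d.\ standard normal entries on and above the diagonal. Put
\[
\nu=\frac{\beta\epsilon}{20N^2},\qquad E=\nu(\Xi+10N I),\qquad B=FF^*+E .
\]
By Markov's inequality, $\tau\|X\|\le\beta^2$ and $\|\Xi\|_F\le10N$ with probability at least $0.98$. On this event $E$ is PSD with $\|E\|\le\beta\epsilon/N$. Hence $B$ is PSD, $\|B\|\le\beta/2+2\beta^3+\beta\epsilon/N\le\beta$, and
\[
\|\bc_i(B)-\tau\bar\bx_i\|_2\le(\tau/\alpha)^2\|X\|+\|E\|\le3\beta\tau\qquad\forall i\in[b].
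\]
Furthermore, $A=B+\be_i\be_i^*$ is PSD with $g_1\ge3/4$ and $\|A_{\setminus r}\|_*\le\|E\|_*\le\epsilon\lambda_1$. So Lemma~\ref{lem:info} applies again.

Identify symmetric matrices with their upper triangles, and orthonormalize the measurements for each $\omega$. Each has modulus at most $\|FF^*\|_F\le\|F\|_F^2\le N$ on $FF^*$. On $\nu\Xi$ they are i.i.d.\ $\mathcal N(0,\nu^2)$, and the multiple of the identity is deterministic. Since $1/\epsilon\le N$, \eqref{eq:cap} gives
\[
\frac{bt}{25}\log\frac{2a}t\le\frac n2\log(1+N^2/\nu^2)=\cO(n\log N).
\]
The two shapes now give (iii).

\paragraph{Proof of (i).}
In view of (ii), it remains to show that $n=\Omega(r^2/\epsilon^2)$ for every $s$. We use the hard pair of distributions for norm estimation from \cite{LW}. Now let $a=\lfloor d/(4K\epsilon)^2\rfloor$ and $\eta=\sqrt{d/a}$. For small $\epsilon_0$ we have $4K\epsilon\le\eta\le8K\epsilon\le1/100$ and $a+d+2\le N$. Take $G,\bx,\by$ as in Theorem~\ref{thm:LW}. Fix an absolute $c_2>0$ such that $\|\by\|_2^2\ge c_2d$ with probability at least $0.99$ for every $d$. Set
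\[
\gamma^2=\frac{100\eta}{c_2d},\qquad Z_0=\frac{G}{\sqrt a},\qquad Z_1=\frac{G+\gamma\bx\by^*}{\sqrt a}.
\]

By Gaussian concentration, $\|G\|\le\sqrt a+\sqrt d+3$ except with probability $e^{-9/2}$. In that case $\|Z_0\|\le1+4\eta$. Since $Z_1-Z_0$ has rank one, the same bound then holds for every singular value of $Z_1$ except the largest. Given $\by$, the vector $Z_1\by/\|\by\|_2$ is $\sqrt{(1+\gamma^2\|\by\|_2^2)/a}$ times a standard normal vector in $\R^a$. That normal vector has norm at least $\sqrt a-4$ except with probability $e^{-9/2}$. With probability at least $0.96$, then, the preceding bounds hold and
\[
\|Z_1\|\ge\sqrt{1+100\eta}\,(1-4\eta)\ge1+7\eta .
\]

Consider the block diagonal matrix
\[
A(Z):=\operatorname{diag}(1+6\eta,\,1+5\eta)\oplus\mathcal D(Z),
\]
whose rank is at most $2d+2\le r$. On the event above, $A(Z_0)$ has $\bu_2=\be_2$ and $A(Z_1)$ has $\bu_2=\be_1$. In both cases $g_2\ge\eta/2$, so an accurate output lies within $2K\epsilon/\eta\le1/2$ of $\bu_2$. As $\dist(\be_1,\be_2)=\sqrt2$, the output identifies the distribution with probability at least $0.86$ in either case. Hence, for some $\omega$, the laws of $\cL(A(Z_0))$ and $\cL(A(Z_1))$ have total variation distance greater than $1/10$. The map $Z\mapsto\cL(A(Z))$ is linear up to a fixed shift. Theorem~\ref{thm:LW} therefore gives $n>c_1/\gamma^4=\Omega(r^2/\epsilon^2)$.\qed

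\section{Conclusion}

For large $N$ and constant failure probability, $\Theta(rs\log(N/s)+r^2/\epsilon^2)$ linear measurements are necessary and sufficient to approximate the leading eigenvectors of a rank-$r$ symmetric matrix with error $\cO(\tail_s(\bu_j)+\epsilon/g_j)$. The upper bound is attained by $\cO(r)$ columns of an $MAM^*$ sketch, and it comes with sublinear-time recovery and stability under a Frobenius-norm spectral tail. It involves no decay law and no data-dependent constant, and it extends to non-Hermitian matrices.

Some questions remain. When $s<r$, our proof of the lower bound $r^2/\epsilon^2$ uses gaps of order $\epsilon$, so a promise of a constant gap may permit a smaller sketch in that range. For PSD matrices and $s\ge r$, our bounds differ by a factor of $\log N$. Finally, the analysis assumes exact arithmetic, and we have not tested the method numerically. A finite-precision study of the pseudoinverses in Algorithm~\ref{alg} would be a natural next step.

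\begin{thebibliography}{99}\small
\bibitem{AN} A.~Andoni and H.~L. Nguyen. Eigenvalues of a matrix in the streaming model. \emph{SODA}, 2013.
\bibitem{BR} S.~Bahmani and J.~Romberg. Near-optimal estimation of simultaneously sparse and low-rank matrices from nested linear measurements. arXiv:1506.08159, 2015.
\bibitem{BMR} R.~Bhattacharjee, C.~Musco, and D.~Rutkowski. Sublinear time eigenvector approximation via column sampling. arXiv:2608.00840, 2026.
\bibitem{BBCIK} E.~Boahen, S.~Brugiapaglia, H.-H. Chou, M.~Iwen, and F.~Krahmer. Fast one-pass sparse approximation of the top eigenvectors of huge approximately low-rank matrices? Yes, $MAM^*$! arXiv:2507.17036, 2025.
\bibitem{BWZ} C.~Boutsidis, D.~P. Woodruff, and P.~Zhong. Optimal principal component analysis in distributed and streaming models. \emph{STOC}, 2016.
\bibitem{CCF} M.~Charikar, K.~Chen, and M.~Farach-Colton. Finding frequent items in data streams. \emph{Theoret. Comput. Sci.}, 312, 2004.
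\bibitem{CW} K.~L. Clarkson and D.~P. Woodruff. Numerical linear algebra in the streaming model. \emph{STOC}, 2009.
\bibitem{CNW} M.~B. Cohen, J.~Nelson, and D.~P. Woodruff. Optimal approximate matrix product in terms of stable rank. \emph{ICALP}, 2016.
\bibitem{CT} T.~M. Cover and J.~A. Thomas. \emph{Elements of Information Theory}. Wiley, 2nd edition, 2006.
\bibitem{EI} S.~C. Eisenstat and I.~C.~F. Ipsen. Relative perturbation techniques for singular value problems. \emph{SIAM J. Numer. Anal.}, 32, 1995.
\bibitem{FR} S.~Foucart and H.~Rauhut. \emph{A Mathematical Introduction to Compressive Sensing}. Birkh\"auser, 2013.
\bibitem{GPW} A.~C. Gilbert, J.~Y. Park, and M.~B. Wakin. Sketched SVD: Recovering spectral features from compressive measurements. arXiv:1211.0361, 2012.
\bibitem{HMT} N.~Halko, P.-G. Martinsson, and J.~A. Tropp. Finding structure with randomness. \emph{SIAM Rev.}, 53, 2011.
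\bibitem{HJ} R.~A. Horn and C.~R. Johnson. \emph{Matrix Analysis}. Cambridge University Press, 2nd edition, 2013.
\bibitem{HS} D.~Hsu and S.~Sabato. Loss minimization and parameter estimation with heavy tails. \emph{J. Mach. Learn. Res.}, 17, 2016.
\bibitem{KS} S.~Kumar and P.~Sarkar. Oja's algorithm for streaming sparse PCA. \emph{NeurIPS}, 2024.
\bibitem{LNNT} K.~G. Larsen, J.~Nelson, H.~L. Nguyen, and M.~Thorup. Heavy hitters via cluster-preserving clustering. \emph{FOCS}, 2016. arXiv:1604.01357.
\bibitem{LW} Y.~Li and D.~P. Woodruff. Tight bounds for sketching the operator norm, Schatten norms, and subspace embeddings. \emph{APPROX/RANDOM}, 2016. arXiv:2202.09797.
\bibitem{LV} X.~Liu and R.~Venkataramanan. Sketching sparse low-rank matrices with near-optimal sample- and time-complexity using message passing. arXiv:2205.06228, 2022.
\bibitem{MW} N.~Menand and E.~Waingarten. Locally approximating the top eigenvector of bounded entry matrices. arXiv:2607.08556, 2026.
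\bibitem{NS} V.~Nakos and Z.~Song. Stronger $\ell_2/\ell_2$ compressed sensing; without iterating. \emph{STOC}, 2019. arXiv:1903.02742.
\bibitem{PW} E.~Price and D.~P. Woodruff. $(1+\epsilon)$-approximate sparse recovery. \emph{FOCS}, 2011.
\bibitem{SW} W.~Swartworth and D.~P. Woodruff. Optimal eigenvalue approximation via sketching. \emph{STOC}, 2023.
\bibitem{TYUC} J.~A. Tropp, A.~Yurtsever, M.~Udell, and V.~Cevher. Streaming low-rank matrix approximation with an application to scientific simulation. \emph{SIAM J. Sci. Comput.}, 41, 2019.
\bibitem{V} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\bibitem{WY} D.~P. Woodruff and T.~Yasuda. Improved algorithms for low rank approximation from sparsity. \emph{SODA}, 2022. arXiv:2111.00668.
\end{thebibliography}

\end{document}
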